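\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\mcal}{\mathcal}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title[On the bases of fibrations]{On the bases of fibrations of a fixed projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

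\begin{abstract}
We prove that a complex projective variety fibres rationally over only finitely many surfaces up to birational equivalence, and over only finitely many hyperk\"ahler manifolds in each deformation class with $b_2\geq5$. We also settle a question of X.~Li and Z.~Li on Calabi-Yau targets in dimension two: finiteness holds for canonical singularities and fails for klt singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finiteness theorems of de Franchis and Severi restrict the varieties which can be dominated by a given complex projective variety $X$. In their modern form, due to Maehara \cite{Mae83} and Hacon-M\textsuperscript{c}Kernan \cite{HM06}, they say that $X$ dominates only finitely many varieties of general type up to birational equivalence. Isogenies show that, for other targets, one has to restrict to maps with connected fibres. We call a dominant rational map $X\dashrightarrow Y$ a {\it fibration} if $\C(Y)$ is algebraically closed in $\C(X)$, and we then call $Y$ a {\it base} of $X$. A {\it contraction} is a fibration which is a morphism of normal projective varieties. By a Calabi-Yau variety we mean a projective klt variety $Y$ with $K_Y\sim_\Q0$.

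A theorem of Lenstra, Oort and Zarhin \cite{LOZ96} implies that only finitely many abelian varieties are bases of $X$, although there may be infinitely many fibrations onto them. In particular, only finitely many smooth curves are bases of $X$. In their work on extensions of the Cone conjecture and of the Severi-Maehara theorem, X.~Li and Z.~Li ask whether the result for abelian varieties carries over to Calabi-Yau varieties \cite[\S3.3]{LL26}.

\begin{que}\label{question}
Let $X$ be a smooth projective variety. Are there only finitely many Calabi-Yau varieties $Y$, up to isomorphism, which admit a contraction $X\to Y$?
\end{que}

The first difficult case is that of K3 surfaces. No variety plays the role of the Albanese for them, and neither the degrees of the maps nor the Picard lattices of the targets are bounded in an obvious way. We prove the following, with no assumption on the dimension or the Kodaira dimension of $X$.

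\begin{thm}\label{thm:A}
Let $X$ be a projective variety. Then the surfaces which are bases of $X$ form finitely many birational equivalence classes.
\end{thm}

In other words, a finitely generated field over $\C$ has, up to $\C$-isomorphism, only finitely many relatively algebraically closed subextensions of transcendence degree $2$. This is false in transcendence degree $3$, see Example \ref{exa:cubic}. The argument for K3 surfaces works in higher dimensions as well.

\begin{thm}\label{thm:B}
Let $X$ be a projective variety, and fix a deformation class of hyperk\"ahler manifolds with $b_2\geq5$. Then, up to isomorphism, only finitely many members of this class are bases of $X$. In particular, only finitely many K3 surfaces are bases of $X$.
\end{thm}

The proof is arithmetic. All these fibrations descend to one finitely generated field, and the Galois group of that field acts through a large group on the transcendental cohomology of a base, but through a group of bounded order on its Picard group. This bounds the gluing between the two lattices.

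For two-dimensional targets, the answer to Question \ref{question} is as follows.

\begin{thm}\label{thm:C}
\
\begin{enumerate}
\item Let $X$ be a projective variety. Then, up to isomorphism, only finitely many Calabi-Yau surfaces with canonical singularities are bases of $X$.
\item There is a smooth rational surface $X$ with birational contractions onto infinitely many pairwise non-isomorphic Calabi-Yau surfaces with cyclic quotient singularities. Each of them is the log canonical model of a klt pair $(X,\Delta)$.
\end{enumerate}
\end{thm}

Surfaces with infinitely many log canonical models were constructed in \cite{LL26}; the point of (2) is that the models are Calabi-Yau. We do not decide Question \ref{question} for smooth targets of arbitrary dimension, see Remark \ref{rem:open}.

\section{Preliminaries}

Here we fix the notation and state the known finiteness theorems on which the proofs rest.

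\vskip .2cm
Varieties are defined over $\C$ unless another field is named. The set of bases of $X$ depends only on $\C(X)$, so {\it we assume throughout that $X$ is smooth and projective}. We use the same definition of a fibration over any field of characteristic zero. If $f\colon X\dashrightarrow Y$ is a fibration and $\eta\neq0$ is a rational form of top degree on $Y$, then
\begin{equation}\label{eq:field}
\C(Y)=\{u\in\C(X)\mid du\wedge f^*\eta=0\},
\end{equation}
because the condition on the right says that $u$ is algebraic over $\C(Y)$.

A {\it hyperk\"ahler manifold} is a simply connected projective manifold $Y$ such that $H^0(Y,\Omega^2_Y)$ is spanned by a symplectic form $\sigma_Y$. This includes projective K3 surfaces.

\begin{nt}\label{notation}
For a smooth variety $Z$ we put $H^2(Z)=H^2(Z,\Q(1))$. If $Z$ has a model $Z_k$ over a subfield $k\subseteq\C$, then $\Gal_k=\Gal(\overline k/k)$ acts on $H^2(Z,\Z(1))\otimes\Z_\ell$ through the comparison with \'etale cohomology.

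If $Y$ is hyperk\"ahler, the lattice $H(Y)=H^2(Y,\Z(1))$ carries the Beauville-Bogomolov form, and the {\it transcendental lattice} $T(Y)$ is the orthogonal complement of $\Pic(Y)$. The Hodge structure $T(Y)_\Q$ is simple, and it is the smallest rational Hodge substructure of $H^2(Y)$ whose complexification contains $\sigma_Y$. Its endomorphism algebra is a number field, since it acts faithfully on $\C\sigma_Y$. If $Y$ is defined over $k$, then $T(Y)\otimes\Q_\ell$ is stable under $\Gal_k$, and we denote this representation by $\rho_{Y,\ell}$.

Let $f\colon X\dashrightarrow Z$ be a dominant map to a smooth projective variety. Choose a resolution $p\colon W\to X$, $g\colon W\to Z$ of $f$ and an ample class $h$ on $W$. Let $r=\dim X-\dim Z$, and let $\delta>0$ be the degree of $h^r$ on a general fibre of $g$. We set
$$f^*=p_*g^*\colon H^2(Z)\to H^2(X),\qquad f_\sharp=\delta^{-1}g_*\big(h^r\cup p^*(\cdot)\big)\colon H^2(X)\to H^2(Z).$$
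Both maps are induced by algebraic correspondences with rational coefficients, which can be chosen over $k$ when $f$ is defined over $k$. Every holomorphic $2$-form on $W$ comes from $X$, so the projection formula gives
\begin{equation}\label{eq:retract}
f_\sharp f^*\eta=\eta\qquad\text{for all }\eta\in H^0(Z,\Omega_Z^2).
\end{equation}
\end{nt}

The two results mentioned in the introduction are the following; see \cite{Mae83}, \cite[Corollary 1.4]{HM06} for the first, and \cite{LOZ96} for the second.

\begin{thm}\label{thm:Maehara}
A projective variety dominates only finitely many varieties of general type up to birational equivalence.
\end{thm}

\begin{thm}\label{thm:LOZ}
Let $A$ be an abelian variety over a field $F$. Then the abelian subvarieties of $A$ defined over $F$ form finitely many orbits under $\Aut_F(A)$.
\end{thm}

Next is a consequence of the Cone conjecture in dimension two \cite[Theorem 4.1]{Tot10}.

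\begin{thm}\label{thm:Totaro}
Let $(S,B)$ be a projective klt pair of dimension $2$ with $K_S+B\equiv0$. Then $S$ has finitely many contractions, up to $\Aut(S,B)$ and isomorphisms of the targets.
\end{thm}

We need the Torelli theorem in the following form. Finiteness up to birational equivalence follows from \cite{Ver13}, \cite[Theorem 1.3]{Mar11} and the fact that the monodromy group has finite index in the orthogonal group, for which see also \cite{BL22}. Each birational class contains finitely many hyperk\"ahler manifolds by \cite{MY15} and \cite{AV20}.

\begin{thm}\label{thm:Torelli}
In a deformation class with $b_2\geq5$, there are up to isomorphism only finitely many hyperk\"ahler manifolds $Y$ for which $H(Y)$ lies in a given Hodge isometry class.
\end{thm}

Our main arithmetic tool is the integral form of the Mumford-Tate conjecture proved by Cadoret and Moonen \cite{CM20}.

\begin{thm}\label{thm:CM}
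Let $Y$ be a hyperk\"ahler manifold with $b_2\geq4$ defined over a finitely generated field $k\subseteq\C$, and let $G$ be the Mumford-Tate group of $T(Y)_\Q$. Then there exist a connected algebraic group $\widetilde G\subseteq\GL_N$ over $\Q$, a surjective homomorphism $\pi\colon\widetilde G\to G$ and an integer $I$ with the following property: for every prime $\ell$ there is an open subgroup $J_\ell\subseteq\widetilde G(\Z_\ell)$ of index at most $I$ such that
$$\pi(J_\ell)\subseteq\rho_{Y,\ell}(\Gal_k).$$
\end{thm}

\begin{proof}
For K3 surfaces this follows, with $\widetilde G=G$, from the adelic open image theorem of \cite{CM20}. We recall how to obtain the general case from the literature. We may replace $k$ by a finitely generated extension. Let $A$ be the Kuga-Satake variety attached to the full Clifford algebra of the primitive cohomology of $Y$ in degree $2$, and let $\widetilde G$ be its Mumford-Tate group. The embedding $T(Y)_\Q\subseteq\End H^1(A,\Q)$ gives a surjection $\pi\colon\widetilde G\to G$ whose kernel consists of homotheties. By \cite{And96} this embedding is absolutely Hodge. Hence we may assume that $A$ is defined over $k$ and that the embedding is Galois equivariant for all $\ell$.

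By \cite{Del82} we may also assume that the image $J_\ell$ of $\Gal_k$ in $\GL(H^1(A,\Z_\ell))$ lies in $\widetilde G(\Z_\ell)$ for all $\ell$. Its Zariski closure contains the homotheties \cite{Bog80}. It also maps onto $G_{\Q_\ell}$, since the Mumford-Tate conjecture holds for $H^2(Y)$ by \cite{And96}, see also \cite{Moo17}. So the Mumford-Tate conjecture holds for $A$, and then the index of $J_\ell$ in $\widetilde G(\Z_\ell)$ is bounded independently of $\ell$ by \cite[Theorem A]{CM20}.
\end{proof}

\section{Bounding $T(Y)$ and $H(Y)$}

This section contains the proof of Theorem \ref{thm:B}. The first step is to find one field over which all the fibrations are defined.

\begin{lem}\label{lem:line}
There exist a finitely generated field $k_0\subseteq\C$ and a model $X_{k_0}$ of $X$ such that, for every fibration $f\colon X\dashrightarrow Y$ onto a hyperk\"ahler manifold, the line $\C f^*\sigma_Y\subseteq H^0(X,\Omega_X^2)$ is defined over $k_0$.
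\end{lem}

\begin{proof}
Let $R\subseteq\End H^2(X)$ be the $\Q$-vector space of endomorphisms induced by algebraic cycles on $X\times X$. It is spanned by finitely many cycles, and we choose $k_0$ so that $X$ and these cycles are defined over $k_0$. A cycle defined over $k_0$ acts on the algebraic de Rham cohomology of $X_{k_0}$ and respects the Hodge filtration. Hence every element of $R$ preserves the $k_0$-structure $H^0(X_{k_0},\Omega^2)$ of $H^0(X,\Omega_X^2)$.

Now $f^*f_\sharp\in R$, and by \eqref{eq:retract} the image of $H^0(X,\Omega_X^2)$ under this endomorphism is $\C f^*\sigma_Y$.
\end{proof}

\begin{pro}\label{pro:descent}
Let $k\subseteq\C$ be a finitely generated field containing $k_0$, and let $f\colon X\dashrightarrow Y$ be a fibration onto a hyperk\"ahler manifold. Then there exist an action of $\Gal_k$ on $\Pic(Y)$ with finite image, an extension of it to $H(Y)\otimes\Z_\ell$ for every prime $\ell$, and a morphism of Hodge structures
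$$\psi\colon H^2(X)\to H^2(Y)$$
such that $\psi(f^*\sigma_Y)=\sigma_Y$ and $\psi\otimes\Q_\ell$ is $\Gal_k$-equivariant for every $\ell$.
\end{pro}

\begin{proof}
Let $\dim Y=2m$. By Lemma \ref{lem:line} we may scale $\sigma_Y$ so that $\omega=f^*\sigma_Y$ is defined over $k$. Consider the field
$$L=\{u\in k(X)\mid du\wedge\omega^m=0\}.$$
It is algebraically closed in $k(X)$, and $L\subseteq\C(Y)$ by \eqref{eq:field}.

We claim that $L$ and $\C$ generate $\C(Y)$. A transcendence basis $u_1,\dots,u_{2m}$ of $\C(Y)$ satisfies
$$du_i\wedge\omega^m=0\quad\text{for all }i,\qquad du_1\wedge\dots\wedge du_{2m}\neq0.$$
Specialising the coefficients of the $u_i$, we obtain functions with the same properties in $k'(X)=k(X)\otimes_kk'$ for some finite extension $k'$ of $k$. Their coordinates with respect to a $k$-basis of $k'$ belong to $L$. Thus $L$ has transcendence degree at least $2m$ over $k$, and $\C(Y)$ is algebraic over the compositum $L\C$. On the other hand, the extension $k(X)/L$ is regular, so $L\C$ is algebraically closed in $\C(X)$. The claim follows.

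Let $Z_k$ be a smooth projective variety over $k$ with function field $L$, and let $f'\colon X\dashrightarrow Z$ be the induced map, which is defined over $k$. Since $Z$ is birational to $Y$, the canonical system of $Z_k$ has a unique member; let $U_k$ be its complement. The birational maps $Z\dashrightarrow Y$ and $Y\dashrightarrow Z$ are defined in codimension one and identify the holomorphic forms of top degree. Hence, wherever they are defined, the first is \'etale on $U$, and the second is \'etale with image in $U$. So $U$ and $Y$ are isomorphic in codimension one, and
$$H(Y)=H^2(U,\Z(1)),\qquad\Pic(Y)=\Pic(U)=\Pic(U_{\overline k}),$$
where the last equality holds because $H^1(Z,\mcal O_Z)=0$.

The model $U_k$ gives the required Galois actions. The action on $\Pic(Y)$ has finite image, since this group is finitely generated and each generator is defined over a finite extension of $k$. Finally, let $\psi$ be the composition of $f'_\sharp$ with the restriction $H^2(Z)\to H^2(U)=H^2(Y)$, and apply \eqref{eq:retract}.
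\end{proof}

In the next two lemmas, $Y_0$ is a hyperk\"ahler manifold with $b_2\geq4$ defined over a finitely generated field $k\subseteq\C$. We write $V=T(Y_0)_\Q$, we let $E$ be the field of Hodge endomorphisms of $V$, and we fix an order $\mcal R$ in the simple algebra $\End_E(V)$.

\begin{lem}\label{lem:span}
For every positive integer $M$ there is a positive integer $c$ such that, for every prime $\ell$, the $\Z_\ell$-module spanned by
$$\{\rho_{Y_0,\ell}(\gamma)^M-1\mid\gamma\in\Gal_k\}$$
contains $c\mcal R$.
\end{lem}

\begin{proof}
We use the notation of Theorem \ref{thm:CM}. The group $G(\Q)$ is Zariski dense in $G$, so it acts irreducibly on $V$ with commutant $E$. By the density theorem, its linear span is $\End_E(V)$. The elements $g-1$ with $g\in G(\Q)$ span a two-sided ideal, which is non-zero as $G\neq1$. Hence they also span $\End_E(V)$. For each $a\geq1$ the map $g\mapsto\pi(g)^a$ from $\widetilde G$ to $G$ is dominant. We conclude:
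\begin{itemize}
\item[$(*)$] if $F\supseteq\Q$ is a field and $\Sigma\subseteq\widetilde G(F)$ is Zariski dense, then the elements $\pi(g)^a-1$ with $g\in\Sigma$ span $\End_E(V)\otimes F$.
\end{itemize}

By $(*)$, there are $g_1,\dots,g_s\in\widetilde G(\Q)$ such that the elements $b_i=\pi(g_i)^{M\cdot I!}-1$ span $\End_E(V)$ over $\Q$. For all but finitely many $\ell$, every $g_i$ lies in $\widetilde G(\Z_\ell)$ and the $\Z_\ell$-span of the $b_i$ contains $\mcal R$. For these $\ell$ we have $g_i^{I!}\in J_\ell$, so the module in the statement contains $\mcal R$.

For each of the remaining primes, $(*)$ applied to $\Sigma=J_\ell$ and $a=M$ shows that the module contains $\ell^{e_\ell}\mcal R$ for some $e_\ell\geq0$. We take $c=\prod\ell^{e_\ell}$.
\end{proof}

The following lemma is in the spirit of the finiteness of polarisations on an abelian variety \cite{NN81}.

\begin{lem}\label{lem:lattices}
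Fix a positive integer $c$. Consider the pairs $(T,q)$, where $T$ is a lattice of full rank in $V$, and $q\colon V\otimes V\to\Q$ is a non-degenerate symmetric form which is a morphism of Hodge structures. Assume that the dual lattice $T^\vee$ with respect to $q$ satisfies
$$c\mcal R\,T^\vee\subseteq T\subseteq T^\vee.$$
Then these pairs form finitely many Hodge isometry classes.
\end{lem}

\begin{proof}
The lattice $\Lambda=\mcal R\,T^\vee$ is an $\mcal R$-module, and
$$c\Lambda\subseteq T\subseteq T^\vee\subseteq\Lambda.$$
By the Jordan-Zassenhaus theorem \cite[Theorem 26.4]{Rei75}, the $\mcal R$-lattices of full rank in $V$ form finitely many isomorphism classes. An isomorphism between two of them commutes with $\End_E(V)$, so it is given by an element of $E^*$. After transporting $(T,q)$ by such an element, we may assume that $\Lambda$, and hence the pair of lattices $(T,T^\vee)$, belongs to a fixed finite set.

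Suppose that the forms $q$ and $q'$ give the same pair $(T,T^\vee)$. Then $q'=q_u$ for some $u\in E^*$, where $q_u(x,y)=q(ux,y)$. As both forms are symmetric, $u$ is self-adjoint for $q$. The dual of $T$ with respect to $q_u$ is $u^{-1}T^\vee$. Therefore $uT^\vee=T^\vee$, and by duality $uT=T$. The self-adjoint elements of $E^*$ which map $T$ onto itself form a group $\mcal U$ of units of $E$, and $\mcal U$ is finitely generated by Dirichlet's theorem. Each $v\in\mcal U$ is a Hodge isometry from $(T,q_{uv^2})$ to $(T,q_u)$. Since $\mcal U/\mcal U^2$ is finite, the lemma follows.
\end{proof}

We now combine these results. Comparing the Galois actions on the algebraic and the transcendental lattice is a familiar device in the arithmetic of K3 surfaces, see \cite{OSZ21}. The integral Mumford-Tate conjecture was used in a related way in \cite{OS18} to bound Brauer groups.

\begin{proof}[Proof of Theorem \ref{thm:B}]
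In this proof, all fibrations have their base in the given deformation class. The numbers $b=b_2(Y)$ and $d=|\disc H(Y)|$ depend only on this class. By Minkowski's theorem, there is an integer $M$ divisible by the order of every finite subgroup of $\GL_b(\Z)$.

Since $H^0(X,\Omega^2_X)$ is finite-dimensional, we can choose fibrations $f_j\colon X\dashrightarrow Y_j$ for $1\leq j\leq s$ such that, for every fibration $f\colon X\dashrightarrow Y$, the form $f^*\sigma_Y$ is a linear combination of the forms $f_j^*\sigma_{Y_j}$. Fix a finitely generated field $k\supseteq k_0$ over which all $Y_j$ and $f_j$ are defined. For each $j$, let $V_j$, $\mcal R_j$ and $c_j$ be the Hodge structure, the order and the integer attached to $Y_j$ and $M$ as in Lemma \ref{lem:span}.

Let $f\colon X\dashrightarrow Y$ be any fibration, and take the Galois actions and the map $\psi$ from Proposition \ref{pro:descent}. Write $H=H(Y)$, $T=T(Y)$ and $N=\Pic(Y)$. As $\psi(f^*\sigma_Y)\neq0$, there is an index $j$ with $\psi(f_j^*\sigma_{Y_j})\neq0$. Then $\psi f_j^*$ restricts to an isomorphism of Hodge structures
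$$V_j\to T_\Q,$$
by which we identify the two spaces. It need not respect the quadratic forms. However, it shows that $T\otimes\Q_\ell$ is stable under $\Gal_k$, and that the action on it is $\rho_{Y_j,\ell}$.

Let $t\in T^\vee$. Since $T$ is primitive in $H$, the orthogonal projection $H^\vee\to T^\vee$ is surjective. As $dH^\vee\subseteq H$, there is $\nu\in N_\Q$ with $dt+\nu\in H$. For each $\gamma\in\Gal_k$, the element $\gamma^M$ acts trivially on $N$, and therefore
$$(\gamma^M-1)(dt)=(\gamma^M-1)(dt+\nu)\in(T\otimes\Q_\ell)\cap(H\otimes\Z_\ell)=T\otimes\Z_\ell.$$
This holds for every $\ell$, so Lemma \ref{lem:span} yields
$$c_jd\,\mcal R_j\,T^\vee\subseteq T.$$
By Lemma \ref{lem:lattices}, there are finitely many possibilities for $T$ up to Hodge isometry.

Finally, $[H:T\oplus N]\leq|\disc T|$, and hence $|\disc N|\leq d\,|\disc T|$. There are finitely many lattices of bounded rank and discriminant, and $T\oplus N$ has finitely many integral overlattices of finite index. So there are finitely many possibilities for $H$ up to Hodge isometry, and we conclude by Theorem \ref{thm:Torelli}.
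\end{proof}

\section{Bases of dimension two}

We begin with abelian varieties. The argument with the Albanese variety is that of \cite[\S3.3]{LL26}, but we need it for torsors over a function field.

\begin{lem}\label{lem:torsors}
Let $Z$ be a smooth projective geometrically integral variety over a field $F$ of characteristic zero. Then, up to isomorphism of $F$-varieties, only finitely many torsors under abelian varieties are bases of $Z$.
\end{lem}

\begin{proof}
Let $Z\to A^1$ be the Albanese torsor of $Z$, which is a torsor under the Albanese variety $A$. Let $P$ be a torsor under an abelian variety $J$. A fibration $Z\dashrightarrow P$ is a morphism, and it factors through a map $A^1\to P$ which is equivariant for a surjective homomorphism $u\colon A\to J$. In the factorisation
$$Z\to A^1/(\ker u)^0\to P$$
the second map is finite, so it is an isomorphism by the definition of a fibration. Thus $\ker u$ is connected, and Theorem \ref{thm:LOZ} leaves finitely many possibilities for $J$.

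For fixed $J$, the class of $P$ lies in the image of the homomorphism
$$\Hom_F(A,J)\to H^1(F,J),\qquad u\mapsto u_*[A^1].$$
The source is finitely generated and the target is torsion, so the image is finite.
\end{proof}

\begin{pro}\label{pro:kappa0}
Up to isomorphism, only finitely many smooth minimal surfaces of Kodaira dimension $0$ are bases of $X$.
\end{pro}

\begin{proof}
For K3 surfaces this is Theorem \ref{thm:B}, and for abelian surfaces it is Lemma \ref{lem:torsors}. Let $Y$ be an Enriques or a bielliptic surface which is a base of $X$. Its canonical cover $\widetilde Y\to Y$ is \'etale and cyclic of degree $e\leq6$. If $W\to Y$ resolves the fibration, then $W\times_Y\widetilde Y$ is a connected \'etale cover of $W$ which has $\widetilde Y$ as a base. Since $\pi_1(W)=\pi_1(X)$ is finitely generated, this cover is birational to one of finitely many \'etale covers of $X$. By the two cases already treated, there are finitely many possibilities for $\widetilde Y$.

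A K3 surface has finitely many Enriques quotients up to isomorphism \cite{Oha07}. If $\widetilde Y=A$ is abelian, a generator of the covering group has the form $x\mapsto\beta x+a$, where $\beta\in\End(A)^*$, $\beta^e=1$ and
$$a\in\ker(1+\beta+\dots+\beta^{e-1}).$$
The arithmetic group $\End(A)^*$ has finitely many conjugacy classes of elements of finite order. For fixed $\beta$, conjugation by translations changes $a$ by an arbitrary element of $(\beta-1)A$, which is the identity component of the kernel above. So there are finitely many possibilities for $Y$.
\end{proof}

In Kodaira dimension $1$ we use the covering trick of Bogomolov \cite{Bog79}.

\begin{lem}\label{lem:pencils}
Let $X\dashrightarrow Y$ run through the fibrations onto smooth minimal surfaces of Kodaira dimension $1$, and let $Y\to C$ denote the Iitaka fibration. Then only finitely many subfields $\C(C)\subseteq\C(X)$ occur.
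\end{lem}

\begin{proof}
By \cite{KU85}, there is an integer $m$, independent of $Y$, such that $|mK_Y|$ defines the Iitaka fibration. Put $\mcal V=(\Omega_X^2)^{\otimes m}$. For each fibration $f\colon X\dashrightarrow Y$ as in the statement, choose linearly independent sections $s_0,s_1\in H^0(Y,mK_Y)$, and set $u=s_0/s_1$. Then $\C(C)$ is the algebraic closure of $\C(u)$ in $\C(X)$.

Let $D$ be the divisor of zeros of $u$ on $X$. Since $f^*s_0$ and $f^*s_1$ are regular sections of $\mcal V$ and $f^*s_0=uf^*s_1$, we have
$$0\neq f^*s_0\in H^0(X,\mcal V(-D)).$$
The degrees of the invertible subsheaves of $\mcal V$ with respect to a fixed polarisation are bounded from above. Hence the divisors $D$ lie in finitely many algebraic equivalence classes. Let $f',Y',C',u',D'$ be a second set of such data, with $D'$ algebraically equivalent to $D$. It suffices to show that $\C(C)=\C(C')$.

Choose $Q\in\Pic^0(X)$ with $Q^{\otimes m}\simeq\mcal O_X(D'-D)$. The function $u'$ is the quotient of two sections of $\mcal O_X(D')$. Multiplying them by $f^*s_0$, we obtain non-zero sections
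$$t_0,t_1\in H^0(X,\mcal V\otimes Q^{\otimes m})\quad\text{with}\quad t_0=u't_1.$$
Let $\eta\neq0$ be a rational $2$-form on $Y$ and let $\xi\neq0$ be a rational section of $Q$. Then $t_i=v_i(f^*\eta\otimes\xi)^{\otimes m}$ with $v_i\in\C(X)$. Take a generically finite surjective morphism $\tau\colon X'\to X$ from a smooth projective variety such that $\tau^*v_i=w_i^m$ with $w_i\in\C(X')$. The rational sections
$$\theta_i=w_i\,\tau^*(f^*\eta\otimes\xi)$$
of $\Omega^2_{X'}\otimes\tau^*Q$ are regular, because their $m$-th tensor powers are. The bundle $\tau^*Q$ is unitary flat, so $\theta_0$ and $\theta_1$ are closed by Hodge theory. Differentiating $\theta_0=(w_0/w_1)\theta_1$ gives $d(w_0/w_1)\wedge\theta_1=0$, and hence $du'\wedge f^*\eta=0$. Thus $u'\in\C(Y)$ by \eqref{eq:field}, and by symmetry $u\in\C(Y')$.

If $u$ and $u'$ were algebraically independent, then both $\C(Y)$ and $\C(Y')$ would equal the algebraic closure of $\C(u,u')$ in $\C(X)$. The uniqueness of the Iitaka fibration would then give $u,u'\in\C(C)$, which is absurd. So $u$ and $u'$ are algebraically dependent, and $\C(C)=\C(C')$.
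\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Y$ be a smooth minimal surface which is a base of $X$. The cases $\kappa(Y)=2$ and $\kappa(Y)=0$ are Theorem \ref{thm:Maehara} and Proposition \ref{pro:kappa0}.

If $\kappa(Y)=1$, then by Lemma \ref{lem:pencils} we may fix the subfield $F=\C(C)$. It is algebraically closed in $\C(X)$, so $\C(X)$ is the function field of a smooth projective geometrically integral variety $Z$ over $F$. The generic fibre of $Y\to C$ is a smooth curve of genus one over $F$ which is a base of $Z$, and its function field is $\C(Y)$. By Lemma \ref{lem:torsors}, there are finitely many such curves.

If $\kappa(Y)=-\infty$, then $Y$ is birational to $C\times\PS^1$ for a smooth curve $C$, and $C$ is a base of $X$. There are finitely many such curves by Theorem \ref{thm:Maehara} and Lemma \ref{lem:torsors}.
\end{proof}

\begin{cor}\label{cor:canonical}
Up to isomorphism, only finitely many Calabi-Yau surfaces with canonical singularities are bases of $X$.
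\end{cor}

\begin{proof}
The minimal resolution $S$ of such a surface is a base of $X$ with $K_S\equiv0$. There are finitely many such $S$ by Proposition \ref{pro:kappa0}, and each of them contracts onto finitely many surfaces by Theorem \ref{thm:Totaro}.
\end{proof}

This is Theorem \ref{thm:C}(1). For the second part we blow up a point with infinite orbit on an invariant rational curve, a device which appears in the examples of Lesieutre \cite{Les18} and Dinh-Oguiso \cite{DO19}.

\begin{lem}\label{lem:grid}
There exist three distinct horizontal lines $\Gamma_i=\PS^1\times\{b_i\}$ and six distinct vertical lines $\Phi_j=\{a_j\}\times\PS^1$ with the following property. The blowup $S$ of $\PS^1\times\PS^1$ at the $18$ points $\Gamma_i\cap\Phi_j$ has an automorphism $g$ which preserves the strict transform of $\Gamma_1$ and acts on it with infinite order.
\end{lem}

\begin{proof}
We construct $S$ from a different model, and we denote curves and their strict transforms by the same letter. In $\PS^1\times\PS^1$, let $\Gamma_1$ be the diagonal, let $\Gamma_2$ be the graph of $x\mapsto2x$, and let $\Gamma_3$ be a general curve of bidegree $(1,1)$ through $(1,1)$ and $(2,2)$. Their union has six nodes. These lie in different fibres of the first projection, since any two of them lie on a common $\Gamma_i$. Blow up the nodes, and then the $12$ points in which the exceptional curves meet the $\Gamma_i$. Call the resulting surface $S$.

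The first projection has six singular fibres on $S$. Each consists of a $(-3)$-curve $\Phi_j$ and three disjoint $(-1)$-curves $E_{1j},E_{2j},E_{3j}$, where $E_{ij}$ joins $\Phi_j$ to $\Gamma_i$. Contracting all the $E_{ij}$ gives a $\PS^1$-bundle with three disjoint sections. So $S$ is a blowup of the form described in the statement.

Return to the first model, and consider the pencil spanned by $\Gamma_1+\Gamma_2$ and $2\Gamma_3$. Its base points are the four points of $(\Gamma_1\cup\Gamma_2)\cap\Gamma_3$ and the four points infinitely near to them along $\Gamma_1\cup\Gamma_2$. Blowing them up gives a relatively minimal elliptic surface $S_0$. On it, $\Gamma_1+\Gamma_2$ is a fibre of type $I_2$, and $\Gamma_3$ is the double component of a fibre of type $I_0^*$. We obtain $S$ from $S_0$ by blowing up all singular points of the supports of these two fibres, and then all singular points of the support of the total transform of the $I_2$-fibre. Hence every automorphism of $S_0$ over the base of the pencil lifts to $S$.

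The last exceptional curves over $(1,1)$ and $(2,2)$ are sections of the elliptic fibration. Let $g$ be the translation which takes the first to the second. Both sections meet the component $\Gamma_1$ of the $I_2$-fibre, so $g$ acts on $\Gamma_1\setminus\Gamma_2=\C^*$ as the translation $x\mapsto2x$ of this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
We keep the notation of the statement of Lemma \ref{lem:grid}, and we let $E_{ij}\subseteq S$ be the exceptional curve over $\Gamma_i\cap\Phi_j$.

\vskip .2cm
(i) We first construct a family of Calabi-Yau surfaces. For $t\in\PS^1\setminus\{a_1,\dots,a_6\}$, put $\Psi_t=\{t\}\times\PS^1$ and $p_t=\Gamma_1\cap\Psi_t$. The divisor
$$B_t=\tfrac23(\Gamma_1+\Gamma_2+\Gamma_3)+\tfrac13(\Phi_1+\dots+\Phi_5+\Psi_t)$$
satisfies $K_{\PS^1\times\PS^1}+B_t\sim_\Q0$. Blow up $p_t$ and the $15$ points $\Gamma_i\cap\Phi_j$ with $j\leq5$. As $B_t$ has multiplicity $1$ at each of these points, its strict transform is still $\Q$-linearly equivalent to the anticanonical divisor. The connected components of its support are the $(-6)$-curve $\Gamma_1$, the five $(-3)$-curves $\Phi_j$, and the chain $\Gamma_2,\Psi_t,\Gamma_3$ with self-intersections $-5,-1,-5$.

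Contracting $\Psi_t$, we obtain a smooth surface $Z_t$ and a klt pair $(Z_t,B_t')$ with $K_{Z_t}+B_t'\sim_\Q0$, in which the chain has become a chain of two $(-4)$-curves. By \cite{Art62}, the support of $B'_t$ contracts to seven cyclic quotient singularities of a projective surface $Y_t$. Then $K_{Y_t}\sim_\Q0$, and $Z_t\to Y_t$ is the minimal resolution.

\vskip .2cm
(ii) Next we show that, for fixed $t$, there are only finitely many $t'$ with $Y_{t'}\simeq Y_t$. Such an isomorphism lifts to an isomorphism of pairs $(Z_{t'},B'_{t'})\simeq(Z_t,B'_t)$. The first projection gives a contraction $Z_{t'}\to\PS^1$. Its singular fibres lie exactly over $a_1,\dots,a_5$, and it maps the unique singular point of the support of $B'_{t'}$ to $t'$. By Theorem \ref{thm:Totaro} applied to $(Z_t,B_t')$, the configurations
$$\big(\{a_1,\dots,a_5\},t'\big)$$
arising in this way form finitely many orbits under $\Aut(\PS^1)$. A set of five points has finite stabiliser, and the assertion follows.

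\vskip .2cm
(iii) Finally, choose a point of $\Gamma_1\subseteq S$ whose orbit under $g$ is infinite and avoids the curves $E_{1j}$, and write this orbit as $\{p_{t_n}\mid n\in\Z\}$. The blowups of $S$ at the points $p_{t_n}$ are all isomorphic to one surface $X$, and by (i) there are birational contractions
$$\mu_n\colon X\to Y_{t_n}.$$
By (ii), the targets lie in infinitely many isomorphism classes.

Identify $X$ with the blowup at $p_{t_n}$, let $B$ be the strict transform of $B_{t_n}$, and let $A$ be a general very ample divisor on $Y_{t_n}$. Then $\Delta=B+\frac12\mu_n^*A$ has simple normal crossing support, so $(X,\Delta)$ is klt, and
$$K_X+\Delta\sim_\Q\tfrac12\mu_n^*A+\tfrac13(E_{16}+E_{26}+E_{36}).$$
The curves $E_{i6}$ are $\mu_n$-exceptional, and therefore $Y_{t_n}$ is the log canonical model of $(X,\Delta)$.
\end{proof}

The last example shows that Theorem \ref{thm:A} does not extend to bases of dimension three. It uses the classical third intersection point map, cf.\ \cite{Kol02}.

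\begin{exa}\label{exa:cubic}
Every smooth cubic threefold $Y$ is a base of $\PS^3\times\PS^3$. Indeed, there is a map $\PS^3\dashrightarrow Y$ of degree $2$ by \cite{CG72}, so $\C(\PS^3)=\C(Y)(\sqrt u)$ for some $u\in\C(Y)$. Since $Y$ is simply connected, $u$ has odd order along some prime divisor $D$. Let $\varphi\colon Y\times Y\dashrightarrow Y$ send $(x,y)$ to the third point of $Y$ on the line through $x$ and $y$. Its general fibre is birational to $Y$, and both $D\times Y$ and $Y\times D$ dominate the target. Each of the functions $u(x)$, $u(y)$ and $u(x)u(y)$ has odd order along one of these two divisors, so none of them is a square on the geometric generic fibre of $\varphi$. Hence the composition
$$\PS^3\times\PS^3\dashrightarrow Y\times Y\dashrightarrow Y$$
is a fibration. By \cite{CG72}, smooth cubic threefolds form uncountably many birational classes.
\end{exa}

\begin{rem}
Connectedness of the fibres cannot be dropped in Theorem \ref{thm:B}: an abelian surface dominates the Kummer surface of every abelian surface isogenous to it.
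\end{rem}

\begin{rem}\label{rem:open}
The bases in Example \ref{exa:cubic} are uniruled, as are those in Theorem \ref{thm:C}(2). It is natural to ask whether the non-uniruled bases of a variety always form finitely many birational classes. Our proof does not reach Calabi-Yau manifolds of dimension at least three without holomorphic $2$-forms, since no analogues of Theorems \ref{thm:Torelli} and \ref{thm:CM} are available for them.
\end{rem}

\end{document}
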